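\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Inner and Outer Measure Functions for Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\fc}{{\mathcal F}}
\newcommand{\gc}{{\mathcal G}}
\newcommand{\ec}{{\mathcal E}}
\newcommand{\ac}{{\mathfrak A}}
\newcommand{\fci}{{\mathcal F}[I]}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\newcommand{\plim}{\mathop{p\mbox{-}\mathrm{lim}}}
\newcommand{\tr}{\mathop{\mathrm{Tr}}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
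\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Balan and Landau proved that frame measure functions are additive on
superframes of non-expansive frames. We determine the exact extent of this
additivity. To every frame we attach an {\it inner} and an {\it outer measure
function}, and we show that they give sharp bounds for the measure of an
arbitrary superframe, with no metric on the index set and no localization. The
inner measure is the infimum of the densities of the subframes, and the outer
measure is the supremum of the densities of the Riesz subsequences. The frames
for which the two agree form the largest class that contains the non-expansive
frames and on which the measure is additive. No other formula extends the
measure additively beyond this class. In the Gabor setting, we show that the
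density condition for superframes can fail when the correspondence between the
lattices is unrestricted.
\end{abstract}

\section{Introduction}

A family $\fc=\{f_i\}_{i\in I}$ in a Hilbert space $H$, indexed by a countable
set, is a {\em frame} for $H$ when, for some $A,B>0$,
\[
A\norm{h}^2\le\sum_{i\in I}|\ip{h}{f_i}|^2\le B\norm{h}^2,\qquad h\in H .
\]
Balan and Landau \cite{BL} quantify the overcompleteness of a frame by fixing
finite sets $I_1\subset I_2\subset\cdots$ that exhaust $I$ and putting
\begin{equation}\label{e:mu}
\mu(\fc)(p)=\plim_n\frac1{|I_n|}\sum_{i\in I_n}\ip{f_i}{\tilde f_i}.
\end{equation}
Here $\{\tilde f_i\}$ is the canonical dual frame and $p$ is a free ultrafilter
on $\N$.

Two frames $\fc,\gc$ form a {\em superframe} when
$\fc\oplus\gc=\{f_i\oplus g_i\}$ is a frame for the direct sum of their spans.
The additivity theorem \cite[Theorem 7.14]{BL} says that then
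\begin{equation}\label{e:add}
\mu(\fc\oplus\gc)=\mu(\fc)+\mu(\gc),
\end{equation}
provided that $I$ carries a quasi-distance with uniformly finite balls, the sets
$I_n$ have small boundary, and both frames are {\em non-expansive}, which is a
uniform $l^2$ localization condition. On the other hand, (\ref{e:add}) fails
for some pairs \cite[Example 5.9]{BL}.

The theorem and the example leave a question between them: ``For exactly which
frames is the measure additive, and what holds for the others?'' Our answer
resembles Lebesgue's theory for sets. We define functions
$\mu_*(\fc)\le\mu(\fc)\le\mu^*(\fc)$, call $\fc$ {\em measurable} when they
coincide, and prove the following.
\begin{itemize}
\item Every superframe satisfies
\[
\mu_*(\fc)+\mu_*(\gc)\le\mu(\fc\oplus\gc)\le\mu^*(\fc)+\mu^*(\gc).
\]
Both bounds are sharp for each individual $\fc$ and each $p$
(Theorems \ref{t:ineq} and \ref{t:main}).
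\item For every frame, $\mu_*(\fc)(p)$ is the infimum of the $p$-densities of
its subframes, and $\mu^*(\fc)(p)$ is the supremum of the $p$-densities of its
Riesz subsequences (Theorem \ref{t:dens}).
\item Equation (\ref{e:add}) holds for measurable frames. Measurability means
precisely that
\begin{equation}\label{e:folner}
\beta_n(\fc):=\frac1{|I_n|}\sum_{i\in I_n}\sum_{j\notin I_n}
|\ip{f_i}{\tilde f_j}|^2\longrightarrow0 .
\end{equation}
If (\ref{e:folner}) fails, then (\ref{e:add}) fails for some $\gc$ made of
orthonormal vectors and zeros (Corollary \ref{c:largest}).
\item Replacing (\ref{e:mu}) by a different formula does not enlarge the domain
of additivity (Theorem \ref{t:unique}).
\item There are Gabor frames on lattices of density arbitrarily close to one
that form a superframe with a permutation of themselves
(Theorem \ref{t:paradox}).
\end{itemize}

Several ingredients have a history. Counting eigenvalues of concentration
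operators is H.~J.~Landau's approach to density theorems \cite{La}. Condition
(\ref{e:folner}) puts the Gram projection in the F{\o}lner algebra of $(I_n)$,
on which diagonal averages are known to be tracial; see \cite{Ar,Be,AL}. That
fact and the argument of \cite{BL} would also give the sufficiency of
(\ref{e:folner}). Our contribution is its necessity, together with the sharp
statements for frames that do not satisfy it.

Subframes and Riesz subsequences near a critical density were found for
localized frames in \cite{BCL,CP}. Bownik and van Velthoven \cite{BV1,BV2}
obtained them in reproducing kernel spaces where frame measure is the reciprocal
of Beurling density, including general Gabor systems. Like them, we use the
solution of the Kadison--Singer problem \cite{MSS} repeatedly and pass to Naimark
complements. In their setting a single critical density is given in advance,
and their estimates are uniform over all balls. We work along one ultrafilter
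at a time but allow every frame. There are then two critical densities, and we
compute both.

Section \ref{s:not} fixes notation. Section \ref{s:io} introduces the two
measure functions and proves the inequalities. Section \ref{s:mean} proves a
restricted invertibility theorem for finitely additive weights, which
Section \ref{s:dom} uses to obtain sharpness and the converse.
Section \ref{s:uni} treats arbitrary additive functions, and
Section \ref{s:gab} treats Gabor superframes. The Appendix states the results
taken from \cite{MSS}. Numbered references to \cite{BL} follow its arXiv version.

\section{Notation and Preliminaries}\label{s:not}

\subsection{Basic notation}

The set $I$ is countably infinite, the nested finite sets $I_n$ are nonempty,
and $N_n=|I_n|$. The standard basis of $l^2(I)$ is $\{\delta_i\}$, and
$T_{ij}=\ip{T\delta_j}{\delta_i}$. For $J\subset I$ we write $\chi_J$ for the
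projection onto $l^2(J)$, and $\chi_n=\chi_{I_n}$. All projections are
orthogonal, and $P^\perp=1-P$.

A {\em mean} $\sigma$ is a finitely additive probability measure on all subsets
of $I$, or equivalently a state on $l^\infty(I)$. For a bounded operator $T$,
we let $\sigma(T)$ be the mean of its diagonal. This is a positive linear
functional, and $\sigma(\chi_J)=\sigma(J)$. Each free ultrafilter $p\in\N^*$
gives the mean
\[
d_p(J)=\plim_n|J\cap I_n|/N_n ,
\]
called the {\em $p$-density}.

\subsection{Frames and superframes}

As in \cite{BL}, $\fci$ consists of the families indexed by $I$ that are frames
for their closed span. Zero vectors are allowed. The range $E\subset l^2(I)$ of
the analysis operator $h\mapsto(\ip{h}{f_i})_i$ is closed, and the projection
$P$ onto it is the {\em Gram projection} of $\fc$. We have
$P_{ji}=\ip{f_i}{\tilde f_j}$, so $\mu(\fc)(p)=d_p(P)$.

The frame $\fc$ is the image of $\{P\delta_i\}$ under an isomorphism. Every
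notion below depends only on $P$, and we apply it to frames and to projections
alike. The {\em complement} of $\fc$ is $\fc^\perp=\{P^\perp\delta_i\}$. The
frames $\ec_J=\{\chi_J\delta_i\}$ are, up to isometry, the
{\em perpendicular-normal} frames of \cite{BL}.

Let $\gc$ have analysis range $E'$ and Gram projection $Q$. Then $(\fc,\gc)$ is
a superframe if and only if $E\cap E'=\{0\}$ and $E+E'$ is closed
\cite[Theorem A.2]{BL}, that is, $\norm{PQ}<1$. In that case we call $\gc$ a
{\em partner} of $\fc$. The analysis range of $\fc\oplus\gc$ is $E+E'$.

We call $J\subset I$ a {\em Riesz set} of $\fc$ if $\{f_i\}_{i\in J}$ is a Riesz
sequence. We call it a {\em frame set} if $\{f_i\}_{i\in J}$ is a frame for the
whole closed span of $\fc$.

\begin{Lemma}\label{l:sets}
\begin{enumerate}
\item $J$ is a Riesz set of $\fc$ $\iff\norm{P^\perp\chi_J}<1\iff\chi_JE=l^2(J)$.
\item $J$ is a frame set of $\fc$ $\iff\ec_{J^c}$ is a partner of $\fc$
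$\iff J^c$ is a Riesz set of $\fc^\perp$.
\end{enumerate}
\end{Lemma}

\pf The set $J$ is a Riesz set when $P:l^2(J)\to E$ is bounded below. This is
equivalent to $\norm{P^\perp\chi_J}<1$ by Pythagoras, and to surjectivity of the
adjoint $\chi_J:E\to l^2(J)$. It is a frame set when $\chi_J$ is bounded below
on $E$, that is, when $\norm{P\chi_{J^c}}<1$. \eop

\subsection{Frame measure functions and non-expansive frames}

Put $b_n(\fc)=\sum_{i\in I_n}P_{ii}$. Two frames are {\em ultrafilter
equivalent}, $\fc\approx\gc$, if $b_n(\fc)-b_n(\gc)=o(N_n)$. A general
{\em frame measure function} $m$ is obtained by applying to $(b_n(\fc))_n$ a
linear map whose kernel consists of the $o(N_n)$ sequences in its domain
\cite[Definitions 5.5 and 5.6]{BL}. So $m$ is additive on a given superframe if
and only if $\mu$ is additive on it at every $p$. It therefore suffices to study
$\mu$.

Given a quasi-distance $d$ on $I$, let $\partial_RK$ be the set of points of $K$
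within distance $R$ of some point of $I\setminus K$. A frame is
{\em non-expansive} if
\[
\rho(R):=\sup_i\sum_{j:\,d(i,j)>R}|P_{ij}|^2\to0\qquad(R\to\infty).
\]
The frames $\ec_J$ are non-expansive for every $d$. A {\em uniform metric index
set} is one in which, for each $R$, the balls of radius $R$ have bounded
cardinality and $|\partial_RI_n|=o(N_n)$.

\section{The inner and outer measure of a frame}\label{s:io}

The function $\mu$ records the mean of the eigenvalues of the finite sections of
$P$. We now record how these eigenvalues accumulate at $0$ and at $1$. This
section uses only that the sets $I_n$ are finite and nonempty.

\subsection{Measurable frames}

Let $P_n=\chi_nP\chi_n$, acting on $l^2(I_n)$. For $p\in\N^*$, define a Borel
probability measure $\nu=\nu_{\fc,p}$ on $[0,1]$ by
\[
\int h\,d\nu=\plim_n\frac1{N_n}\tr h(P_n),\qquad h\in C[0,1].
\]

\begin{Definition}
The {\em inner} and {\em outer measure functions} of $\fc$ are
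\[
\mu_*(\fc)(p)=\nu(\{1\}),\qquad \mu^*(\fc)(p)=\nu((0,1]).
\]
The frame is {\em measurable at $p$} if these numbers are equal. It is
{\em measurable} if this holds for all $p\in\N^*$.
\end{Definition}

\begin{Proposition}\label{p:basic}
\begin{enumerate}
\item $\mu_*(\fc)\le\mu(\fc)\le\mu^*(\fc)$. If either inequality is an equality
at $p$, then $\fc$ is measurable at $p$.
\item $\mu^*(\fc^\perp)=1-\mu_*(\fc)$, and
$\mu_*(\ec_J)(p)=\mu^*(\ec_J)(p)=d_p(J)$.
\item $\fc$ is measurable at $p$ if and only if $\plim\beta_n(\fc)=0$. It is
measurable if and only if (\ref{e:folner}) holds.
\item Non-expansive frames on a uniform metric index set are measurable.
\end{enumerate}
\end{Proposition}

\pf Statement 1 follows from $\mu(\fc)(p)=\int t\,d\nu$. Passing to $\fc^\perp$
reflects $\nu$ about $\frac12$, and the sections of $\chi_J$ are projections;
this gives 2. Since $P^2=P$, we have $N_n\beta_n=\tr(P_n-P_n^2)$. Hence
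$\plim\beta_n=\int t(1-t)\,d\nu$, which gives 3. Finally, for every $R$,
\begin{equation}\label{e:nonexp}
\beta_n(\fc)\le\rho(R)+|\partial_RI_n|/N_n ,
\end{equation}
and 4 follows. \eop

In the next two examples $I=\N$ and $I_n=\{1,\dots,n\}$.

\begin{Example}\rm
Cut $\N$ into consecutive blocks, using $2^k$ blocks of length $2^k$ for
$k=1,2,\dots$. On a block of length $2^k$ let $P=\frac12(1+W_k)$, where $W_k$ is
the symmetric unitary Hadamard matrix of that order. Then $\beta_n=O(n^{-1/2})$,
so $P$ is measurable. After any $C$ entries are deleted from a row, its squared
norm is still at least $(2^k-1-C)2^{-k-2}$. Thus $P$ is not non-expansive for
any quasi-distance whose balls of each radius have bounded cardinality.
\end{Example}

\begin{Example}\rm
In \cite[Example 5.9]{BL}, the frame $\gc$ has $g_i=g_{i^2+1}$ for even $i$.
These vectors are orthogonal for different $i$, and all other elements are zero.
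Here $\nu$ gives mass $\frac12$ to each of the points $0$ and $\frac12$. So
$\mu_*(\gc)=0$, $\mu(\gc)=\frac14$ and $\mu^*(\gc)=\frac12$.
\end{Example}

\subsection{The measure of a superframe}

\begin{Theorem}\label{t:ineq}
For every superframe $(\fc,\gc)$,
\[
\mu_*(\fc)+\mu_*(\gc)\le\mu_*(\fc\oplus\gc)\le\mu(\fc\oplus\gc)
\le\mu^*(\fc\oplus\gc)\le\mu^*(\fc)+\mu^*(\gc).
\]
In particular, if $\fc$ and $\gc$ are measurable at $p$, then so is
$\fc\oplus\gc$, and (\ref{e:add}) holds at $p$.
\end{Theorem}

\pf For $0<t<1$, let $k_n(P,t)$ count the eigenvalues of $P_n$ that are at least
$t$. Then $\nu((t,1])\le\plim k_n(P,t)/N_n\le\nu([t,1])$. Hence this $p$-limit
tends to $\mu_*(\fc)(p)$ as $t\uparrow1$ and to $\mu^*(\fc)(p)$ as
$t\downarrow0$.

The operators $P_n$ and $P\chi_nP$ have the same nonzero eigenvalues. So
$k_n(P,t)$ is the largest dimension of a subspace of $E$ on which
$\norm{\chi_nx}^2\ge t\norm x^2$. Also, $\norm{\chi_nx}^2\le t\norm x^2$ on some
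subspace of codimension $k_n(P,t)$ in $E$.

Let $R$ be the projection onto $E+E'$ and put $C=2/(1-\norm{PQ})$. For
$x\in E$ and $y\in E'$,
\[
2(\norm x^2+\norm y^2)\le C\norm{x+y}^2 .
\]
Fix a small $s>0$. Take $V\subset E$ and $V'\subset E'$, of dimensions
$k_n(P,1-s)$ and $k_n(Q,1-s)$, on which $\norm{\chi_n^\perp x}^2\le s\norm x^2$.
The sum $V+V'$ is direct, and $\norm{\chi_n^\perp z}^2\le Cs\norm z^2$ on it.
Therefore
\[
k_n(R,1-Cs)\ge k_n(P,1-s)+k_n(Q,1-s).
\]
Next take $V\subset E$ and $V'\subset E'$, of codimensions $k_n(P,s)$ and
$k_n(Q,s)$, on which $\norm{\chi_nx}^2\le s\norm x^2$. Then
$\norm{\chi_nz}^2\le Cs\norm z^2$ on $V+V'$, so
\[
k_n(R,2Cs)\le k_n(P,s)+k_n(Q,s).
\]
Divide by $N_n$, take $p$-limits, and let $s\downarrow0$. \eop

\section{Riesz sets and means}\label{s:mean}

To prove sharpness we need large Riesz sets. The next theorem is in the spirit
of restricted invertibility \cite{BT}, with size measured by an arbitrary mean.

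\begin{Theorem}\label{t:mean}
Let $P$ be a projection on $l^2(I)$, let $\sigma$ be a mean, and let $\eps>0$.
Then $P$ has a Riesz set $J$ with $\sigma(J)>\sigma(P)-\eps$.
\end{Theorem}

The proof pushes the diagonal of $P$ towards $0$ and $1$ by keeping or
discarding indices. For a single index these are the two conditionings of a
determinantal measure \cite{Ly}, whose weighted average preserves the diagonal.
Paving lets us treat a set of positive mean in one step.

For $0<\alpha<\frac12$, put
\[
U(P)=\{i:\alpha\le P_{ii}\le1-\alpha\},\qquad Z(P)=\{i:P_{ii}\in\{0,1\}\}.
\]

\begin{Lemma}\label{l:step}
There is $\kappa>0$, depending only on $\alpha$, with the following property.
If $\sigma(U(P))\ge\alpha$, then there are a set $A\subset U(P)$ with
$\sigma(A)\ge\kappa$ and a projection $P'$ such that
\begin{enumerate}
\item every Riesz set of $P'$ is a Riesz set of $P$;
\item $Z(P')\supset Z(P)\cup A$;
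\item $\sigma(P')\ge\sigma(P)-\alpha\,\sigma(A)$.
\end{enumerate}
\end{Lemma}

\pf Let $\gamma=\alpha^3/6$. Pave $P$ minus its diagonal to within $\gamma/2$,
using Theorem \ref{t:mss}. Then subdivide so that $P_{ii}$ varies by at most
$\gamma/2$ on each part. This splits $U(P)$ into at most $r=r(\alpha)$ sets $A$,
each satisfying
\begin{equation}\label{e:pave}
\norm{\chi_A(P-q)\chi_A}\le\gamma\quad\mbox{for some }q\in[\alpha,1-\alpha].
\end{equation}
The set function $s(A)=\sigma(P\chi_AP+P^\perp\chi_AP^\perp)$ is a mean. So the
numbers $\sigma(A)-\frac\alpha2s(A)$ add up to at least $\frac\alpha2$ over the
parts. Fix a part for which this number is at least $\kappa:=\alpha/(2r)$. Then
\begin{equation}\label{e:s}
\sigma(A)\ge\kappa,\qquad s(A)\le2\sigma(A)/\alpha .
\end{equation}

Let $M=\chi_AP\chi_A$, acting on $l^2(A)$. By (\ref{e:pave}), both $M$ and $1-M$
are invertible. The operators
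\[
X=P\chi_AM^{-1}\chi_AP,\qquad Y=P^\perp\chi_A(1-M)^{-1}\chi_AP^\perp
\]
are the projections onto $Pl^2(A)$ and $P^\perp l^2(A)$. Thus $P-X$ projects onto
$E\cap l^2(A^c)$, and $P+Y$ projects onto $E+l^2(A)=l^2(A)\oplus\chi_{A^c}E$.
Consequently
\[
P^+=P-X+\chi_A,\qquad P^-=P+Y-\chi_A
\]
are the projections onto $l^2(A)\oplus(E\cap l^2(A^c))$ and $\chi_{A^c}E$,
respectively. We show that both satisfy 1 and 2, and that one of them
satisfies 3.

{\it Proof of 1.} We use the surjectivity criterion of Lemma \ref{l:sets}. A
Riesz set $J$ of $P^-$ satisfies $\chi_J\chi_{A^c}E=l^2(J)$. So it misses $A$,
and $\chi_JE=l^2(J)$. For a Riesz set $J$ of $P^+$, vectors of $E$ that vanish
on $A$ take arbitrary $l^2$ values on $J\setminus A$. Since also
$\chi_AE=l^2(A)$, we get $\chi_{J\cup A}E=l^2(J\cup A)$, and hence
$\chi_JE=l^2(J)$.

{\it Proof of 2.} For $i\in A$ we have $P^+\delta_i=\delta_i$ and
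$P^-\delta_i=0$. If $i\in Z(P)$, then $i\notin A$ and
$P\delta_i\in\{0,\delta_i\}$. So $X\delta_i=Y\delta_i=0$ and
$P^\pm\delta_i=P\delta_i$.

{\it Proof of 3.} By (\ref{e:pave}) and $\gamma\le\alpha/2$,
\[
qX\le\Big(1+\frac{2\gamma}\alpha\Big)P\chi_AP,\qquad
(1-q)Y\ge\Big(1-\frac{2\gamma}\alpha\Big)P^\perp\chi_AP^\perp .
\]
The operator $P^\perp\chi_AP^\perp-P\chi_AP=\chi_A-P\chi_A-\chi_AP$ has diagonal
entries $1-2P_{ii}\ge1-2q-2\gamma$ on $A$ and zero elsewhere. Hence
\begin{align*}
q\,\sigma(P^+)+(1-q)\,\sigma(P^-)-\sigma(P)
&=(2q-1)\sigma(A)-q\,\sigma(X)+(1-q)\,\sigma(Y)\\
&\ge-2\gamma\,\sigma(A)-\frac{2\gamma}\alpha s(A).
\end{align*}
By (\ref{e:s}), this is at least $-6\gamma\alpha^{-2}\sigma(A)=-\alpha\sigma(A)$.
So one of $P^+$, $P^-$ satisfies 3. \eop

\noindent{\it Proof of Theorem \ref{t:mean}: }
Choose an integer $k>2/\eps$. Then choose $0<\alpha<\frac12$ so small that
\[
3\alpha<\eps/2,\qquad (k-1)(k^{-1/2}+\alpha^{1/2})^2<1 .
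\]
Apply Lemma \ref{l:step} repeatedly, for as long as its hypothesis holds. By
property 2, the successive sets $A$ are disjoint. So there are at most
$1/\kappa$ steps, and the total loss in property 3 is at most $\alpha$.

We arrive at a projection $Q$ with $\sigma(Q)\ge\sigma(P)-\alpha$ and
$\sigma(U(Q))<\alpha$, whose Riesz sets are Riesz sets of $P$. The set
$B=\{i:Q_{ii}>1-\alpha\}$ satisfies
\[
\sigma(B)\ge\sigma(Q)-2\alpha\ge\sigma(P)-3\alpha .
\]
Split $B$ into $k$ parts by applying Theorem \ref{t:mss}.2 to $Q^\perp$. Remove
a part of least mean, and call the rest $J$. Then
\[
\norm{Q^\perp\chi_JQ^\perp}\le(k-1)(k^{-1/2}+\alpha^{1/2})^2<1 ,
\]
so $J$ is a Riesz set of $Q$, and therefore of $P$. Moreover
$\sigma(J)\ge\sigma(P)-3\alpha-1/k>\sigma(P)-\eps$. \eop

\section{The domain of additivity}\label{s:dom}

With $\sigma=d_p$, Theorem \ref{t:mean} produces Riesz sets of density close to
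$\mu(\fc)(p)$. To reach $\mu^*(\fc)(p)$ we first rescale the frame elements,
which does not change the Riesz sets.

\subsection{Extremal densities}

The rescaling is built from one subset of $I$ that imitates $I_n$ for $p$-most
$n$ at once.

\begin{Lemma}\label{l:D}
Let $p\in\N^*$, $h\in C[0,1]$ and $\eps>0$. There is $D\subset I$ such that
\[
\Big|\,d_p\big(h(\chi_DP\chi_D)\big)-\int h\,d\nu_{\fc,p}\Big|<\eps .
\]
\end{Lemma}

\pf Fix $0<\eta<1$. We first separate the scales. Put
$\ell(n)=\lfloor\log N_n/\log(1+\eta)\rfloor$, and choose an integer $L$ with
$(1+\eta)^{1-L}\le\eta$. For one residue class modulo $L$, the set $S$ of those
$n$ with $\ell(n)$ in that class belongs to $p$. List the nonempty level sets of
$\ell$ in $S$ in increasing order as $S_1,S_2,\dots$. They are finite because
$N_n\to\infty$.

Let $n_k=\max S_k$, $I_{n_0}=\emptyset$ and $D_k=I_{n_k}\setminus I_{n_{k-1}}$.
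For $n\in S_k$ we have
\begin{equation}\label{e:scales}
I_n\subset I_{n_k},\qquad |I_{n_k}\setminus I_n|\le\eta N_n,\qquad
|I_{n_{k-1}}|\le\eta N_n .
\end{equation}

Next we weaken the interaction between scales. The numbers
$w_{kl}=\hs{\chi_{D_l}P\chi_{D_k}}^2$ satisfy $\sum_lw_{kl}\le|D_k|$. There is a
coloring $c$ of $\N$ with $\lceil1/\eta\rceil$ colors such that
\begin{equation}\label{e:color}
\sum_{l>k,\ c(l)=c(k)}w_{kl}\le\eta|D_k|\qquad\mbox{for all }k.
\end{equation}
Indeed, color $\{1,\dots,K\}$ in decreasing order, giving each $k$ the color
that minimizes this sum over $l\le K$. Then take a pointwise limit of these
colorings along a subsequence of $K$.

For one color class $\Gamma$, the set $S'=\bigcup_{k\in\Gamma}S_k$ belongs to
$p$. Put $D=\bigcup_{k\in\Gamma}D_k$ and $T=\chi_DP\chi_D$. Let $n\in S_k$ with
$k\in\Gamma$. Then $I_n\setminus D\subset I_{n_{k-1}}$, so
$|I_n\setminus D|\le\eta N_n$. We also have
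\[
\sum_{i\in I_n}\ \sum_{j\in D\setminus I_n}|P_{ij}|^2\le4\eta N_n .
\]
To see this, note that the terms with $i\in I_{n_{k-1}}$ contribute at most
$\eta N_n$ by (\ref{e:scales}), as do the terms with $j\in I_{n_k}\setminus I_n$.
The remaining terms contribute at most $\eta|D_k|\le2\eta N_n$ by
(\ref{e:color}). Therefore
\[
\hs{T\chi_n-P_n}\le\hs{\chi_DP\chi_{I_n\setminus D}}+\hs{(\chi_D-\chi_n)P\chi_n}
\le(1+\sqrt5)\sqrt{\eta N_n}.
\]

For an integer $a\ge1$, with the convention $P_n^0=\chi_n$,
\[
T^a\chi_n-P_n^a=\sum_{j=0}^{a-1}T^j(T\chi_n-P_n)P_n^{a-1-j}.
\]
By Cauchy--Schwarz, $|\tr(\chi_nT^a\chi_n)-\tr P_n^a|\le4a\sqrt\eta\,N_n$ for
all $n\in S'$. Thus
\[
\Big|d_p(T^a)-\int t^a\,d\nu\Big|\le4a\sqrt\eta .
\]
Now approximate $h$ uniformly to within $\eps/3$ by a polynomial, and take
$\eta$ small enough for that polynomial. \eop

A {\em rescaling} of $\fc$ is a frame $\omega\fc=\{\omega_if_i\}$ with
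$0<\inf\omega_i\le\sup\omega_i<\infty$. Viewing $\omega$ as a diagonal operator,
its analysis range is $\omega E$.

\begin{Theorem}\label{t:dens}
For every $\fc\in\fci$ and every $p\in\N^*$,
\begin{align*}
\mu^*(\fc)(p)&=\sup\{d_p(J):J\mbox{ a Riesz set of }\fc\}
=\sup_\omega\mu(\omega\fc)(p),\\
\mu_*(\fc)(p)&=\inf\{d_p(J):J\mbox{ a frame set of }\fc\}
=\inf_\omega\mu(\omega\fc)(p).
\end{align*}
\end{Theorem}

\pf If $J$ is a Riesz set, then $\ip{Px}{x}\ge c\norm x^2$ on $l^2(J)$ for some
$0<c<1$. Hence $k_n(P,c)\ge|J\cap I_n|$, and $d_p(J)\le\mu^*(\fc)(p)$.

The frames $\fc$ and $\omega\fc$ have the same Riesz sets. So
Theorem \ref{t:mean} gives $\mu(\omega\fc)(p)\le\sup_Jd_p(J)$. To finish the
first line, it remains to show that
$\mu^*(\fc)(p)\le\sup_\omega\mu(\omega\fc)(p)$.

For $0<\tau<1$, let $h_\tau(t)=t/(\tau+(1-\tau)t)$, and take $D$ from
Lemma \ref{l:D} for $h_\tau$ and $\eps$. Let $\omega=1$ on $D$ and
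$\omega=\sqrt\tau$ elsewhere. Write $X:E\to l^2(I)$ for the restriction of
$\chi_D$. The projection onto $\omega E$ is $P^\omega=\omega S^{-1}P\omega$,
where
\[
S=P\omega^2|_E=\tau+(1-\tau)X^*X .
\]
Hence
\[
\chi_DP^\omega\chi_D=XS^{-1}X^*=h_\tau(XX^*)=h_\tau(\chi_DP\chi_D),
\]
and so
\[
\mu(\omega\fc)(p)\ge d_p(\chi_DP^\omega\chi_D)>\int h_\tau\,d\nu-\eps .
\]
As $\tau\downarrow0$, the functions $h_\tau$ increase to the indicator of
$(0,1]$. This proves the first line.

The second line is the first one applied to $\fc^\perp$. Here we use
Lemma \ref{l:sets}.2, Proposition \ref{p:basic}.2 and
$(\omega E)^\perp=\omega^{-1}E^\perp$. \eop

\subsection{Sharpness and the converse}

\begin{Theorem}\label{t:main}
Let $\fc\in\fci$ and $p\in\N^*$, and evaluate all measure functions at $p$.
\begin{enumerate}
\item As $\gc$ ranges over the partners of $\fc$,
\[
\inf_\gc\big(\mu(\fc\oplus\gc)-\mu_*(\gc)\big)=\mu_*(\fc),\qquad
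\sup_\gc\big(\mu(\fc\oplus\gc)-\mu^*(\gc)\big)=\mu^*(\fc).
\]
The infimum is unchanged if $\gc$ is required to be perpendicular-normal.
\item The following are equivalent.
\begin{itemize}
\item[a)] $\fc$ is measurable at $p$, that is, $\plim\beta_n(\fc)=0$.
\item[b)] (\ref{e:add}) holds for every partner that is measurable at $p$.
\item[c)] (\ref{e:add}) holds for every perpendicular-normal partner.
\item[d)] $\mu(\fc)+\mu(\gc)\le1$ for every perpendicular-normal partner $\gc$.
\item[e)] $d_p(J)\le d_p(J')$ for all Riesz sets $J$ and frame sets $J'$ of $\fc$.
\item[f)] All rescalings of $\fc$ have the same measure.
\end{itemize}
\end{enumerate}
\end{Theorem}

\noindent{\it Proof of 1.} Theorem \ref{t:ineq} gives one inequality in each
formula. If $J$ is a frame set, then $\gc=\ec_{J^c}$ is a partner and
\[
\mu(\fc\oplus\gc)-\mu_*(\gc)\le1-d_p(J^c)=d_p(J).
\]
If $J$ is a Riesz set, then $E+l^2(J^c)=l^2(I)$ by Lemma \ref{l:sets}. Let $\gc$
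be a frame with analysis range
\[
E'=l^2(J^c)\ominus(E\cap l^2(J^c)).
\]
Then $E\cap E'=\{0\}$ and $E+E'=l^2(I)$, so $\gc$ is a partner and
$\mu(\fc\oplus\gc)=1$. The finite sections of its Gram projection have rank at
most $|I_n\setminus J|$. Therefore
$\mu(\fc\oplus\gc)-\mu^*(\gc)\ge d_p(J)$. Optimize over $J$ in each case, using
Theorem \ref{t:dens}.

\noindent{\it Proof of 2.} Theorem \ref{t:ineq} gives a)$\Rightarrow$b), and
b)$\Rightarrow$c)$\Rightarrow$d) is immediate. Condition d) says that
$\mu(\fc)\le d_p(J)$ for all frame sets $J$. By Theorem \ref{t:dens} this gives
$\mu(\fc)=\mu_*(\fc)$, and Proposition \ref{p:basic}.1 gives a). By
Theorem \ref{t:dens} again, each of e) and f) is equivalent to
$\mu_*(\fc)=\mu^*(\fc)$. \eop

Letting $p$ vary, we obtain the final form of the additivity theorem.

\begin{Corollary}\label{c:largest}
Let $m$ be any frame measure function.
\begin{enumerate}
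\item The measurable frames form the largest class that contains the
perpendicular-normal frames and on whose superframes $m$ is additive.
\item On a uniform metric index set, a frame $\fc$ satisfies
$m(\fc\oplus\gc)=m(\fc)+m(\gc)$ for all non-expansive partners $\gc$ if and only
if it satisfies (\ref{e:folner}).
\end{enumerate}
\end{Corollary}

\begin{Remark}\rm
The nearly extremal sets in Theorem \ref{t:dens} may depend on $p$, and we make
no claim about optimal Riesz or frame bounds for them. The partners used for the
supremum in Theorem \ref{t:main} need not be measurable.
\end{Remark}

\section{Other additive functions}\label{s:uni}

One might hope that some formula other than (\ref{e:mu}) is additive on more
frames. We show that none is.

\begin{Definition}
A class $\ac\subset\fci$ is {\em admissible} if it contains all $\ec_J$, the
complements of its members, and the sums of its superframes. A function
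$w:\ac\to[0,\infty)$ is {\em additive} if it is additive on all superframes in
$\ac$ and equals $1$ on the Riesz sequences in $\ac$.
\end{Definition}

By Theorem \ref{t:ineq}, the measurable frames form an admissible class, and
each $\mu(\cdot)(p)$ is additive on it.

\begin{Theorem}\label{t:unique}
Let $w$ be an additive function on an admissible class $\ac$. Then
$\sigma(J)=w(\ec_J)$ is a mean, and the following hold.
\begin{enumerate}
\item For $\fc\in\ac$, the number $w(\fc)$ is the $\sigma$-mean of
$(\ip{f_i}{\tilde f_i})_{i\in I}$.
\item If $w(\ec_J)=\mu(\ec_J)(p)$ for all $J$, then every $\fc\in\ac$ is
measurable at $p$ and $w(\fc)=\mu(\fc)(p)$.
\item If $\ac$ is the class of measurable frames, then $\fc\approx\gc$ implies
$w(\fc)=w(\gc)$.
\end{enumerate}
\end{Theorem}

Statement 3 shows that two measurable frames are ultrafilter equivalent exactly
when no additive function distinguishes them. In \cite{BL}, compatibility with
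$\approx$ is one of the axioms. Statement 1 parallels the description of traces
on uniform Roe algebras in \cite{ALLW}. The argument for 3 is a version of the
known link between density measures and the L\'evy group \cite{Bl,SZ}.

\medskip
\noindent{\it Proof of 1 and 2.} Since $\fc\oplus\fc^\perp$ is a Riesz sequence,
$w(\fc)=1-w(\fc^\perp)$. Thus $w\le1$, and $w(\fc)$ depends only on $P$. For
disjoint $J,K$, the Gram projection of $\ec_J\oplus\ec_K$ is $\chi_{J\cup K}$.
So $\sigma$ is a mean.

If $J$ is a Riesz set and $J'$ is a frame set of $\fc$, then
$(\fc^\perp,\ec_J)$ and $(\fc,\ec_{I\setminus J'})$ are superframes. Since
$w\le1$, this gives
\begin{equation}\label{e:sandwich}
\sigma(J)\le w(\fc)\le\sigma(J').
\end{equation}
Theorem \ref{t:mean}, applied to $P$ and to $P^\perp$, now yields
$\sigma(P)\le w(\fc)\le\sigma(P)$. When $\sigma=d_p$, the inequality
(\ref{e:sandwich}) is condition e) of Theorem \ref{t:main}.

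\noindent{\it Proof of 3.} Identify $I$ with $\N$ so that
$I_n=\{1,\dots,N_n\}$. We first claim that
\begin{equation}\label{e:AB}
|A\cap I_n|-|B\cap I_n|=o(N_n)\quad\Longrightarrow\quad\sigma(A)=\sigma(B).
\end{equation}
We may assume that $A$ and $B$ are disjoint. Suppose that both are infinite, and
let $\pi:A\to B$ be the increasing bijection. Put $f_i=f_{\pi(i)}=\delta_i$ for
$i\in A$, and let all other elements be zero. This frame has
$4N_n\beta_n=\big||A\cap I_n|-|B\cap I_n|\big|$, so it is measurable. Each of
$A$ and $B$ is both a Riesz set and a frame set for it. So (\ref{e:sandwich})
gives $\sigma(A)=\sigma(B)$.

In particular, an infinite set of density zero has the same mean as each of two
infinite halves of it, and so has mean zero. Its subsets then have mean zero too.
If one of $A,B$ is finite, both lie in such a set. This proves (\ref{e:AB}).

Now let $u$ be the diagonal of the Gram projection of $\fc$, and fix $k\in\N$.
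Put $t_i=\lfloor k\sum_{j\le i}u_j\rfloor$, with $t_0=0$. For $1\le s\le k$, let
$A_s$ be the set of $i$ for which $(t_{i-1},t_i]$ contains an integer congruent
to $s$ modulo $k$. Since $0\le t_i-t_{i-1}\le k$, we have
\[
\Big\|u-\frac1k\sum_s1_{A_s}\Big\|_\infty\le\frac1k,\qquad
\big||A_s\cap I_n|-b_n(\fc)\big|\le2 .
\]
Define $B_s$ from $\gc$ in the same way. By (\ref{e:AB}),
$\sigma(A_s)=\sigma(B_s)$ for all $s$. Statement 1 then gives
$|w(\fc)-w(\gc)|\le2/k$, and $k$ is arbitrary. \eop

\section{Application to Gabor Superframes}\label{s:gab}

For $g\in L^2(\R^m)$ and $\Lambda\subset\R^{2m}$, let
$\gc(g,\Lambda)=\{g_\lambda\}_{\lambda\in\Lambda}$ be the family of
time-frequency shifts of $g$, with arbitrary phases as in \cite{BL}. We write
$D^\pm(\Lambda)$ for the Beurling densities and use the $l^\infty$ distance on
$\Lambda$.

The density condition for Gabor superframes in \cite[Theorem 9.10]{BL} has two
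hypotheses on the bijections between the index sets. Their inverses must be
coarsely Lipschitz, and they must asymptotically match skewed boxes with skewed
boxes. We show that a density condition holds without the second hypothesis, and
that it fails without both.

\subsection{A density condition}

We use two known facts about a frame $\gc(g,\Lambda)$ for $L^2(\R^m)$. First, it
is non-expansive \cite[Theorem 9.6]{BL}. Second,
$1\le D^-(\Lambda)\le D^+(\Lambda)<\infty$, and the averages of
$\ip{g_\lambda}{\tilde g_\lambda}$ over cubes $C$ of side $L$ satisfy
\cite{BCHL}
\begin{equation}\label{e:bchl}
\liminf_{L\to\infty}\inf_C\mathop{\rm avg}_{\Lambda\cap C}
=\frac1{D^+(\Lambda)},\qquad
\limsup_{L\to\infty}\sup_C\mathop{\rm avg}_{\Lambda\cap C}
=\frac1{D^-(\Lambda)} .
\end{equation}
Nonempty finite sets $K_n\subset\Lambda$ form a {\em F{\o}lner sequence} if
$|\partial_RK_n|=o(|K_n|)$ for every $R$.

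\begin{Proposition}\label{p:gabor}
Let $\gc(g^k,\Lambda_k)$, $1\le k\le d$, be frames for $L^2(\R^m)$. Let
$a_k:\Lambda_1\to\Lambda_k$ be bijections, with $a_1$ the identity, such that
$\{\oplus_kg^k_{a_k(\lambda)}\}$ is a frame for $L^2(\R^m)^d$.
\begin{enumerate}
\item If there are $K_n\subset\Lambda_1$ such that $(a_k(K_n))_n$ is a F{\o}lner
sequence in $\Lambda_k$ for every $k$, then $\sum_k1/D^+(\Lambda_k)\le1$.
\item If $\norm{a_k^{-1}(x)-a_k^{-1}(y)}\le r(\norm{x-y})$ for all $k$, all
$x,y\in\Lambda_k$ and some nondecreasing function $r$, then
\[
\frac1{D^-(\Lambda_1)}+\sum_{k=2}^d\frac1{D^+(\Lambda_k)}\le1 .
\]
\end{enumerate}
\end{Proposition}

\noindent{\it Proof of 1.} Use Section \ref{s:io} with $K_n$ in place of $I_n$.
By (\ref{e:nonexp}), applied in $\Lambda_k$, each reindexed component is
measurable. By Theorem \ref{t:ineq} and induction, the $d$ measures add up to at
most $1$.

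Tile $\R^{2m}$ by cubes of side $L$. Every point of $a_k(K_n)$ outside
$\partial_La_k(K_n)$ lies in a tile $C$ with $\Lambda_k\cap C\subset a_k(K_n)$.
Letting $n\to\infty$ and then $L\to\infty$ in (\ref{e:bchl}), we see that the
$k$-th measure is at least $1/D^+(\Lambda_k)$.

\noindent{\it Proof of 2.} Take $K_n=\Lambda_1\cap C_n$, for growing cubes $C_n$
along which the averages in (\ref{e:bchl}) tend to $1/D^-(\Lambda_1)$. These
sets form a F{\o}lner sequence. So do their images, because
$\partial_Ra_k(K_n)\subset a_k(\partial_{r(R)}K_n)$. Now argue as in 1. \eop

\subsection{Superframes that violate the density condition}

For lattices, Proposition \ref{p:gabor} says that the covolumes add up to at
most $1$. For an unrestricted bijection, two covolumes can add up to nearly $2$.

\begin{Theorem}\label{t:paradox}
For every irrational $\theta\in(0,1)$ there are a Parseval Gabor frame
$\{g_\lambda\}$ for $L^2(\R)$ on $\Lambda=\theta\Z\times\Z$ and a permutation
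$a$ of $\Lambda$ such that $\{g_\lambda\oplus g_{a(\lambda)}\}_{\lambda\in\Lambda}$
is a frame for $L^2(\R)\oplus L^2(\R)$.
\end{Theorem}

\pf Put $\eps=(1-\theta)/2$. Choose an integer $L$ so large that
$\eta=1/(\eps\sqrt{2L})$ satisfies $16\eta\le\sqrt\eps$. In $\T=\R/\Z$, the arc
$\{|t|\le\eps/2\}$ and the set $Y=\{t:4Lt\bmod1\in[0,\eps)\}$ each have measure
$\eps$. Choose a set $\Omega\subset\T$ of measure $\theta$ that misses both.

{\it The window.} Up to null sets, $[0,\theta)$ has a partition $(X_n)_{n\in\Z}$
such that the sets $X_n+n\theta\pmod1$ partition $\Omega$. This is Hopf's
exhaustion argument. Enumerate $\Z$, and let $X_n$ consist of the unused points
that the rotation by $n\theta$ sends to unused points of $\Omega$. The two
leftover sets have equal measure, and by ergodicity this measure is zero.

The set $S=\bigcup_n(X_n+n\theta)\subset\R$ tiles $\R$ under $\theta\Z$, and it
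maps bijectively onto $\Omega$ modulo $1$. Let $g=1_S$, identify $\Lambda$ with
$\Z^2$, and put
\[
g_{r,j}(t)=e^{2\pi ij(t-r\theta)}g(t-r\theta).
\]
For $x\in l^2(\Z^2)$, write $x_r=x(r,\cdot)$ and
$\hat x_r(t)=\sum_jx(r,j)e^{2\pi ijt}$. If $x$ is the coefficient sequence of
$f$, then $\hat x_r$ is the periodization of $1_Sf(\cdot+r\theta)$. So
$\{g_{r,j}\}$ is a Parseval frame for $L^2(\R)$. Its Gram projection $P$
multiplies each $\hat x_r$ by $1_\Omega$.

{\it The permutation.} Define sequences on $\Z$ by
\begin{align*}
u(j)&=\min(j,2L+1-j)/L, &&1\le j\le2L,\\
v(2L+j)&=\min(j,2L-j)/L, &&1\le j\le2L-1,
\end{align*}
with all other entries zero. Deleting the entry $u(L)=1$ from $u$ leaves exactly
the list of nonzero entries of $v$. So the set
$B=\{1,\dots,4L-1\}\setminus\{L\}$ has an involution $\pi$ that exchanges
$\mathop{\rm supp}u\setminus\{L\}$ with $\mathop{\rm supp}v$ and satisfies
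$v(\pi j)=u(j)$ for $j\in\mathop{\rm supp}u\setminus\{L\}$.

Let $a(r,j)=(r,\pi j)$ on $\Z\times B$. On the rest of $\Z^2$, let $a$ be any
involution that exchanges the two infinite sets
\[
Z_1=\Z\times\{L\},\qquad Z_2=\Z\times(\Z\setminus\{1,\dots,4L-1\}).
\]

{\it The angle.} Let $x\in E$, $y=x\circ a$ and $\Delta=\norm{P^\perp y}$. Then
$\Delta$ is the distance from $x$ to the analysis range of $\{g_{a(\lambda)}\}$.
So it suffices to prove $\norm x\le C\Delta$ with $C$ independent of $x$.

The first differences of $u$ and of $v$ have squared norm $2/L$, and
$|1-e^{2\pi it}|\ge2\eps$ on $\Omega$. Hence $\hat u$ and $\hat v$ have norm at
most $\eta$ in $L^2(\Omega)$. Also $\norm u,\norm v\le\sqrt{2L}$. For every
$z\in l^2(\Z^2)$ it follows that
\[
|\ip{z_r}{u}|,\ |\ip{z_r}{v}|\le\eta\norm{z_r}+\sqrt{2L}\,\norm{(P^\perp z)_r}.
\]
The choice of $\pi$ gives
\[
x(r,L)=\ip{x_r}{u}-\ip{y_r}{v},\qquad y(r,L)=\ip{y_r}{u}-\ip{x_r}{v}.
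\]
Taking $l^2$ norms in $r$, both $\norm{\chi_{Z_1}x}$ and
$\norm{\chi_{Z_2}x}=\norm{\chi_{Z_1}y}$ are at most
$2\eta\norm x+\sqrt{2L}\,\Delta$. Write $x=x'+x''$ with
$x'=\chi_{\Z\times B}\,x$. We have shown that
\[
\norm{x''}\le4\eta\norm x+2\sqrt{2L}\,\Delta .
\]

The Fourier coefficients of $1_Y$ vanish outside $4L\Z$, and $B$ has diameter
less than $4L$. Therefore $\int_Y|\widehat{x'_r}|^2=\eps\norm{x'_r}^2$. Since
$Y$ misses $\Omega$ and $P^\perp x=0$,
\[
\sqrt\eps\,\norm{x'}\le\norm{P^\perp x'}=\norm{P^\perp x''}\le\norm{x''}.
\]
Combining the last two displays,
\[
\norm x\le\frac2{\sqrt\eps}\norm{x''}\le\frac12\norm x+4\sqrt{2L/\eps}\;\Delta ,
\]
as required. \eop

\begin{Remark}\rm
Both components in Theorem \ref{t:paradox} have constant diagonal $\theta$. So
each has measure $\theta$ for every choice of $(I_n)$. When $\theta>\frac12$,
additivity therefore fails for every exhaustion of the index set and at every
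ultrafilter. Thus no choice of $(I_n)$ makes both frames measurable, although
each is non-expansive for its own lattice distance.
\end{Remark}

\appendix
\section{Paving}

We use two theorems of Marcus, Spielman and Srivastava.

\begin{Theorem}[{\cite[Theorem 6.1 and Corollary 1.5]{MSS}}]\label{t:mss}
\mbox{}
\begin{enumerate}
\item For every $\gamma>0$ there is $r\in\N$ with the following property. If $T$
is a self-adjoint contraction on $l^2(I)$ with zero diagonal, then $I$ splits
into $r$ sets $A$ with $\norm{\chi_AT\chi_A}\le\gamma$.
\item Let $Q$ be a projection on $l^2(I)$ with $Q_{ii}\le\alpha$ for all
$i\in B$, and let $k\in\N$. Then $B$ splits into $k$ sets $A$ with
$\norm{Q\chi_AQ}\le(k^{-1/2}+\alpha^{1/2})^2$.
\end{enumerate}
\end{Theorem}

In \cite{MSS} these are stated in finite dimensions, the second for Parseval
frames. A finite subfamily of $\{Q\delta_i\}_{i\in B}$ can be completed to a
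Parseval frame for its span by vectors of squared norm at most $\alpha$. Both
conclusions can be tested on finite principal submatrices, because
$\norm{Q\chi_AQ}=\norm{\chi_AQ\chi_A}$. The versions above follow by taking a
pointwise limit of partitions of growing finite sets.

\end{document}
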